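\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Xn}{\mathcal{X}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{frontmatter}

\title{An elementary proof of the convergence of the data-driven $r$-convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The support $S$ of a uniform sample can be estimated by the $r$-convex hull of the sample points. Rodr\'iguez-Casal and Saavedra-Nieves chose $r$ by means of a maximal spacing test. They proved that their selector is consistent and that the resulting estimator of $S$ converges at the rate $(\log n/n)^{2/(d+1)}$. Their argument rests on Janson's limit law for the maximal spacing and on earlier convergence rates for hulls with a deterministic radius. We give a short, self-contained proof of both theorems, under the same hypotheses, which needs neither of these results. Its only probabilistic tool is one bound for balls without sample points, obtained from Markov's inequality.
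\end{abstract}

\begin{keyword}
Support estimation \sep $r$-convex hull \sep maximal spacing \sep first moment method
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{intro}

In support estimation, one observes independent points $\Xn=\{X_1,\dots,X_n\}$ with a common distribution $P_X$ and tries to recover the compact set $S\subset\R^d$ on which $P_X$ lives. The choice of an estimator depends on what is known about the shape of $S$. With no information, a union of small balls around the observations can be used, see Devroye and Wise (1980). For a convex support, the usual choice is the convex hull $H(\Xn)$. When the boundary is smooth, its Hausdorff error is of order $(\log n/n)^{2/(d+1)}$, see D\"umbgen and Walther (1996).

Supports with holes or with several components can be handled if half-spaces are replaced by balls, as in Perkal (1956). Write $B_r(x)$ and $B_r[x]$ for the open and closed balls with center $x$ and radius $r$. The $r$-convex hull of a set $A$ is
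$$
C_r(A)=\R^d\setminus\bigcup\{B_r(x):\ B_r(x)\cap A=\emptyset\},
$$
and $A$ is called $r$-convex when $C_r(A)=A$. Rodr\'iguez-Casal (2007) showed that $C_r(\Xn)$ estimates a smooth $r$-convex support at the rate of the convex case. The expected error in measure was later studied by Pateiro-L\'opez and Rodr\'iguez-Casal (2013) and Arias-Castro et al. (2019). In these results the radius does not depend on the sample.

Rodr\'iguez-Casal and Saavedra-Nieves (2016) let the data choose it. Their selector is the largest radius for which the hull passes the uniformity test of Berrendero et al. (2012). They proved that it is consistent and that selecting the radius costs nothing in the rate. Two substantial theorems enter their proof: the Gumbel limit of Janson (1987) for the maximal spacing and Theorem 3 of Rodr\'iguez-Casal (2007). It also uses a covering lemma of Walther (1997), a result of Cuevas et al. (2012) on rolling balls and a limiting argument to show that the optimal radius is attained. A later version of the method for nonuniform samples, due to Rodr\'iguez-Casal and Saavedra-Nieves (2019), relies in turn on the extension of Janson's theorem by Aaron et al. (2017).

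Our purpose is to prove the two theorems of Rodr\'iguez-Casal and Saavedra-Nieves (2016) without any of these tools. Call a ball \emph{empty} if it contains no sample point. If an empty ball is slightly shrunk, it can be moved a little and it stays empty. So one empty ball produces a set of centers of empty balls with a definite volume, and Markov's inequality can be applied to that volume. The resulting bound will be used three times. For balls which barely enter $S$, it gives the convergence rate. For small balls inside $S$, it shows that the test accepts a radius below the optimal one; the bound is sharp enough to produce the term $(d-1)\log\log n$ of the critical value. For balls near a suitable point outside $S$, it shows that larger radii are rejected.

Several ingredients are classical. Computing an expected uncovered volume by Fubini's theorem goes back to Robbins (1944). Shrinking a ball to deal with its unknown center is the usual device in arguments with finite nets, see Walther (1997) or Aaron et al. (2017), and our bound is a relative of the $\epsilon$-net theorem of Haussler and Welzl (1987). The exponent $2/(d+1)$ comes from the volume of a cap, as in D\"umbgen and Walther (1996) and Rodr\'iguez-Casal (2007). From Rodr\'iguez-Casal and Saavedra-Nieves (2016) we keep the overall plan: the selector is bounded from each side, and the final estimator is then compared with a hull of fixed radius.

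Errors will be measured in the same three ways as in that paper. For nonempty compact sets $A$ and $C$, the Hausdorff distance $d_H(A,C)$ is the least $\epsilon\geq0$ such that every point of either set is within distance $\epsilon$ of the other set. It will be applied both to the sets and to their boundaries. The distance in measure is $d_\mu(A,C)=\mu(A\triangle C)$, where $\mu$ is Lebesgue measure. We write $d(x,A)$ for the distance from a point to a set and $\omega_k$ for the volume of the unit ball of $\R^k$, with $\omega_0=1$.

Section \ref{shape} presents the shape condition and two geometric consequences of it. The selector and the bound for empty balls appear in Section \ref{selector}. The two theorems are stated in Section \ref{main}, and Section \ref{proofs} contains all the proofs.

\section{The shape condition and the optimal parameter}\label{shape}

An open half-space, or an open ball with radius at least $\gamma$, is a union of open balls of radius $\gamma$. Hence, for nonempty compact sets $A\subset A'$ and $0<\gamma\leq\gamma'$,
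\begin{equation}\label{mono}
A\subset C_\gamma(A)\subset C_{\gamma'}(A')\subset H(A').
\end{equation}
The hull of the sample therefore grows with the radius, and it remains inside $S$ as long as the hull of $S$ does. This singles out the parameter to be estimated.

\begin{definition}
The optimal parameter of a nonempty compact set $S$ which is $r$-convex for some $r>0$ is
$$
r_0=\sup\{\gamma>0:\ C_\gamma(S)=S\}.
$$
\end{definition}

We may assume that $\Xn\subset S$, since this has probability one. Then (\ref{mono}) gives
\begin{equation}\label{inside}
C_\gamma(\Xn)\subset C_\gamma(S)=S\quad\mbox{for all }0<\gamma<r_0.
\end{equation}
It will not matter whether this also holds for $\gamma=r_0$. The hypothesis on the support is that a ball of radius $r>0$ rolls outside it and a ball of radius $\lambda>0$ rolls inside it:

\medskip
\noindent($R_\lambda^r$) For each $a\in\partial S$ there are points $c$ and $z$ such that $a\in B_r[c]\cap B_\lambda[z]$, $B_r(c)\subset S^c$ and $B_\lambda(z)\subset S$.
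\medskip

This condition will be used only through Proposition \ref{balls}, whose content is known. For part (a) we give a condensed form of the tangent ball argument of Rodr\'iguez-Casal and Saavedra-Nieves (2016), see also Walther (1999). For part (b), see Perkal (1956). Both parts are proved in Section \ref{proofs}.

\begin{proposition}\label{balls}
Assume that the nonempty compact set $S$ satisfies $(R_\lambda^r)$.
\begin{itemize}
\item[(a)] $S$ is a union of closed balls of radius $\lambda$, and $S^c$ is a union of open balls of radius $r$. In particular, $r_0\geq r$.
\item[(b)] If $S$ is not convex, then $r_0<\infty$.
\end{itemize}
\end{proposition}

The three errors can be controlled together by means of the inner parallel sets
$$
S_{-\epsilon}=\{x:\ B_\epsilon[x]\subset S\}.
$$
The volume bound in the next result is a form of the inequality of Kneser (1951) for parallel sets.

\begin{proposition}\label{sandwich}
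Let the nonempty compact set $S$ be a union of closed balls of radius $\lambda$, and let $0<\epsilon<\lambda$. Every closed set $A$ with $S_{-\epsilon}\subset A\subset S$ satisfies
$$
d_H(S,A)\leq\epsilon,\qquad d_H(\partial S,\partial A)\leq\epsilon,\qquad d_\mu(S,A)\leq\frac{d\epsilon}{\lambda}\,\mu(S).
$$
\end{proposition}

\section{Selection of the parameter and empty balls}\label{selector}

For $\gamma>0$, let $\hat V_{n,\gamma}$ be the supremum of the volumes of the closed balls contained in $C_\gamma(\Xn)\setminus\Xn$. Given a level $\alpha_n\in(0,1)$, the test of Berrendero et al. (2012) rejects uniformity on $C_\gamma(\Xn)$ when $\hat V_{n,\gamma}$ exceeds
$$
\hat c_{n,\gamma}=\mu(C_\gamma(\Xn))\,\frac{w_n}{n},\qquad
w_n=u_{\alpha_n}+\log n+(d-1)\log\log n+\log\beta.
$$
Here $u_\alpha=-\log(-\log(1-\alpha))$ and $\beta>0$ is the constant of Janson (1987), whose value plays no role below. The selector of Rodr\'iguez-Casal and Saavedra-Nieves (2016) is
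$$
\hat r_0=\sup\{\gamma>0:\ \hat V_{n,\gamma}\leq\hat c_{n,\gamma}\}.
$$
We use the conventions $\sup\emptyset=0$, $C_0(A)=A$ and $C_\infty(A)=H(A)$. The last two only concern events whose probability will be shown to vanish in the limit.

Both the hull and the test statistic are defined in terms of empty balls. The following bound is all that we need to know about them. Its proof encloses the event in a measurable one, so it also holds for outer probability.

\begin{proposition}\label{empty}
Let $\Xn$ be an i.i.d.\ sample from any distribution $P_X$ on $\R^d$. For $0<\delta<\rho$ and $p>0$,
$$
\PP\big(\exists c:\ B_\rho(c)\mbox{ is empty and }P_X(B_{\rho-\delta}(c))\geq p\big)\leq\left(\frac{2\rho}{\delta}\right)^d\frac{e^{-np}}{p}.
$$
\end{proposition}

\section{Main results}\label{main}

The next two statements are Theorems 4.1 and 4.3 in the arXiv version of Rodr\'iguez-Casal and Saavedra-Nieves (2016). The first one concerns the selector.

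\begin{theorem}\label{consistency}
Assume that $S\subset\R^d$ is nonempty, compact and nonconvex, that it satisfies $(R_\lambda^r)$, and that $\Xn$ is an i.i.d.\ sample from the uniform distribution on $S$. If $\alpha_n\to0$ and $\log(\alpha_n)/n\to0$, then $\hat r_0\to r_0$ in probability.
\end{theorem}

A radius slightly above $r_0$ may fill a whole hole of $S$. For this reason, $\hat r_0$ is reduced by a fixed factor before the hull is computed.

\begin{theorem}\label{rates}
Under the assumptions of Theorem \ref{consistency}, fix $\nu\in(0,1)$ and put $r_n=\nu\hat r_0$. Then each of the errors
$$
d_H(S,C_{r_n}(\Xn)),\qquad d_H(\partial S,\partial C_{r_n}(\Xn)),\qquad d_\mu(S,C_{r_n}(\Xn))
$$
is $O_P\big((\log n/n)^{2/(d+1)}\big)$.
\end{theorem}

\begin{remark}
Janson's theorem is what calibrates the test at a fixed level, and we do not recover it. When $\alpha_n\to0$, however, it is enough to know the upper tail of the maximal spacing up to a constant factor. Proposition \ref{empty} has this accuracy, see (\ref{tail}).
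\end{remark}

\section{Proofs}\label{proofs}

The results are proved in the order in which they were stated.

\begin{proof}[Proof of Proposition \ref{balls}]
(a) If two disjoint open balls have a common boundary point, then this point lies on the segment joining their centers, by the case of equality in the triangle inequality.

Let $x\notin\partial S$, let $a$ be a nearest point of $\partial S$ and put $\rho=\|x-a\|$. The ball $B_\rho(x)$ misses $\partial S$, so it is contained in $S$ or in $S^c$. Take $c$ and $z$ as in $(R_\lambda^r)$. The point $a$ is on the boundary of each of $B_\rho(x)$, $B_r(c)$ and $B_\lambda(z)$.

If $x\in S$, then both $B_\rho(x)$ and $B_\lambda(z)$ are disjoint from $B_r(c)$. So $x$ and $z$ lie on the same ray from $a$. Thus $x\in B_\lambda(z)\subset S$ when $\rho\leq\lambda$, and $x\in B_\lambda(x)\subset S$ when $\rho>\lambda$. If $x\notin S$, the same argument with the two sides exchanged gives $x\in B_r(c)\subset S^c$ or $x\in B_r(x)\subset S^c$. Finally, $S$ is closed, and its boundary points lie in closed balls of radius $\lambda$ inside $S$ by hypothesis.

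(b) By (a), the convex set $H(S)$ has interior points, so it is the closure of its interior. Since $S$ is closed and $S\neq H(S)$, there is a ball $B_\eta[x]\subset H(S)$ with $\eta>0$ and $x\notin S$. Take $x$ as the origin and put $D=\max_{s\in S}\|s\|$. If $C_\gamma(S)=S$, then $0\in B_\gamma(c)\subset S^c$ for some $c$. A linear function has the same maximum on $S$ as on $H(S)$, so $\langle s,c\rangle\geq\eta\|c\|$ for some $s\in S$. From $\|c\|<\gamma\leq\|s-c\|$ we get $2\eta\|c\|\leq2\langle s,c\rangle\leq D^2$, and then $\gamma\leq D+D^2/(2\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sandwich}]
For $x\in S$, choose a point $\pi(x)$ of the compact set $S_{-\lambda}$ nearest to $x$. By hypothesis, $\|x-\pi(x)\|\leq\lambda$. Put $\theta=\epsilon/\lambda$ and
$$
T(x)=(1-\theta)x+\theta\pi(x).
$$
Then $\|T(x)-\pi(x)\|\leq\lambda-\epsilon$, so $T(x)\in S_{-\epsilon}\subset A$. Also $\|T(x)-x\|\leq\epsilon$, which proves the first bound.

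A point $x\in\partial S$ is not interior to $A$, so the segment from $x$ to $T(x)$ meets $\partial A$. Conversely, a point of $S$ at distance greater than $\epsilon$ from $\partial S$ is interior to $S_{-\epsilon}$, so it is not in $\partial A$. This proves the second bound.

For $x,y\in S$, add the inequalities $\|x-\pi(x)\|^2\leq\|x-\pi(y)\|^2$ and $\|y-\pi(y)\|^2\leq\|y-\pi(x)\|^2$. The result is $\langle\pi(x)-\pi(y),x-y\rangle\geq0$, and hence
$$
\|T(x)-T(y)\|\geq(1-\theta)\|x-y\|.
$$
So $S$ is the image of a subset of $A$ under the map $T^{-1}$, which has Lipschitz constant $(1-\theta)^{-1}$. A map with Lipschitz constant $L$ multiplies Lebesgue outer measure in $\R^d$ by at most $L^d$. Therefore $\mu(A)\geq(1-\theta)^d\mu(S)\geq(1-d\theta)\mu(S)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{empty}]
Put $t=\rho-\delta/2$ and
$$
G=\{y:\ P_X(B_t(y))\geq p\},\qquad Z=\mu(\{y\in G:\ B_t(y)\mbox{ is empty}\}).
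$$
By Fubini's theorem, $p\,\mu(G)\leq\int P_X(B_t(y))\,dy=\omega_dt^d$ and
$$
\mathbb{E}Z\leq\mu(G)\,e^{-np}\leq\omega_d\rho^d\,e^{-np}/p.
$$
Suppose that $c$ is as in the statement. Every $y\in B_{\delta/2}(c)$ satisfies $B_{\rho-\delta}(c)\subset B_t(y)\subset B_\rho(c)$, so $Z\geq\omega_d(\delta/2)^d$. Markov's inequality gives the result.
\end{proof}

\noindent\emph{Proof of Theorem \ref{consistency}.} We begin with a lemma which will also provide the rates in Theorem \ref{rates}.

\begin{lemma}\label{core}
Let $S$ and $\Xn$ be as in Theorem \ref{consistency}. For each $\gamma>0$ there is a constant $K>0$ such that, with $\epsilon_n=K(\log n/n)^{2/(d+1)}$,
$$
\PP\big(S_{-\epsilon_n}\subset C_\gamma(\Xn)\big)\to1.
$$
\end{lemma}

\begin{proof}
By (\ref{mono}) we may assume that $\gamma\leq\lambda$. Then $S$ is a union of closed balls of radius $\gamma$, by Proposition \ref{balls}. Put $h=\epsilon_n/6$ and let $n$ be so large that $6h<\gamma$.

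If the inclusion fails, some empty ball $B_\gamma(c)$ contains a point $x\in S_{-6h}$. The point of $B_{6h}[x]$ nearest to $c$ is within distance $\gamma-6h$ of $c$. It belongs to $S$, and hence to a ball $B_\gamma[z]\subset S$. So $\|c-z\|\leq2\gamma-6h$. Choose orthonormal coordinates $(t,v)\in\R\times\R^{d-1}$ in which $c$ and $z$ are $(\pm b,0)$, with $0\leq b\leq\gamma-3h$. On the cylinder $\{|t|<h,\ \|v\|^2<\gamma h\}$, the squared distances to $c$ and to $z$ are smaller than
$$
(\gamma-2h)^2+\gamma h\leq(\gamma-h)^2.
$$
So the cylinder lies in $B_{\gamma-h}(c)\cap S$, and
$$
P_X(B_{\gamma-h}(c))\geq\frac{2\omega_{d-1}\gamma^{(d-1)/2}}{\mu(S)}\,h^{(d+1)/2}=\frac{3\log n}{n},
$$
where the equality defines $K$. By Proposition \ref{empty} with $\rho=\gamma$ and $\delta=h$, such an empty ball exists with probability at most $(2\gamma/h)^d/(3n^2\log n)$. This tends to zero because $h^{-d}=o(n^2)$.
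\end{proof}

We know from Proposition \ref{balls} that $0<r_0<\infty$. The theorem follows from the next two steps.

\medskip
\noindent\underline{Step 1:} \emph{If $0<\gamma<r_0$, then $\PP(\hat r_0\geq\gamma)\to1$.}

Fix $M>0$ and put $w=\log n+(d-1)\log\log n+M$. By (\ref{inside}), Lemma \ref{core} and Proposition \ref{sandwich}, the event
$$
E_n=\{\mu(C_\gamma(\Xn))\geq(1-d\epsilon_n/\lambda)\,\mu(S)\}
$$
has probability tending to one. Since $u_{\alpha_n}\to\infty$ and $\epsilon_nw\to0$, for large $n$ we have
$$
(1-d\epsilon_n/\lambda)\,w_n\geq(1-d\epsilon_n/\lambda)(w+1)\geq w>d.
$$
Suppose that $E_n$ occurs and $\hat r_0<\gamma$. Then $\hat V_{n,\gamma}>\hat c_{n,\gamma}\geq\mu(S)w/n$. Define $\rho$ by $\omega_d\rho^d=\mu(S)w/n$. By (\ref{inside}), there is an empty ball $B_\rho(c)\subset S$. With $\delta=\rho/w$, it satisfies
$$
P_X(B_{\rho-\delta}(c))=\frac wn\left(1-\frac1w\right)^d\geq\frac{w-d}{n}.
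$$
Proposition \ref{empty} now yields
\begin{equation}\label{tail}
\PP(E_n\cap\{\hat r_0<\gamma\})\leq(2w)^d\,\frac{n\,e^{d-w}}{w-d}\longrightarrow(2e)^de^{-M},
\end{equation}
because $ne^{-w}=e^{-M}(\log n)^{1-d}$ and $w/\log n\to1$. As $M$ is arbitrary, $\PP(\hat r_0<\gamma)\to0$.

\medskip
\noindent\underline{Step 2:} \emph{If $\gamma>r_0$, then $\PP(\hat r_0\leq\gamma)\to1$.}

Choose $\gamma'\in(r_0,\gamma)$ and $x\in C_{\gamma'}(S)\setminus S$. We claim that $B_\gamma(c)$ meets $S$ for every $c\in B_\gamma[x]$. Suppose that it does not, and contract $B_\gamma[c]$ towards $x$ by the factor $\gamma'/\gamma$. This gives a closed ball of radius $\gamma'$ which contains $x$ and, by strict convexity, lies in $B_\gamma(c)\cup\{x\}\subset S^c$. It is at positive distance from $S$. So, after a small translation, it has $x$ in its interior and still misses $S$. This contradicts $x\in C_{\gamma'}(S)$.

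Since $S$ is a union of balls, every open set which meets $S$ has positive probability. The continuous function $(t,c)\mapsto P_X(B_t(c))$ is therefore positive on the compact set $\{\gamma\}\times B_\gamma[x]$. Hence there are $p>0$ and $0<\delta<\min\{\gamma,d(x,S)\}$, not depending on $n$, such that
$$
P_X(B_{\gamma-\delta}(c))\geq p\quad\mbox{for all }c\in B_{\gamma+\delta}[x].
$$
By Proposition \ref{empty}, with probability tending to one, no empty ball $B_\gamma(c)$ meets $B_\delta[x]$. In that case $B_\delta[x]\subset C_\gamma(\Xn)\setminus\Xn$. For large $n$, (\ref{mono}) then gives
$$
\hat V_{n,t}\geq\omega_d\delta^d\quad\mbox{and}\quad\hat c_{n,t}\leq\mu(H(S))\,\frac{w_n}{n}\qquad\mbox{for all }t\geq\gamma.
$$
Moreover, $w_n/n\to0$ because $0\leq u_{\alpha_n}\leq-\log\alpha_n=o(n)$ for large $n$. So all radii $t\geq\gamma$ are rejected once $n$ is large enough, and $\hat r_0\leq\gamma$.\hfill$\Box$

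\begin{proof}[Proof of Theorem \ref{rates}]
Put $\gamma=\nu r_0/2$ and take $\epsilon_n$ from Lemma \ref{core}. By Theorem \ref{consistency}, $\PP(\gamma\leq r_n<r_0)\to1$. Together with Lemma \ref{core}, (\ref{mono}) and (\ref{inside}), this shows that
$$
S_{-\epsilon_n}\subset C_\gamma(\Xn)\subset C_{r_n}(\Xn)\subset S
$$
with probability tending to one. On this event, and for large $n$, Proposition \ref{sandwich} bounds the three errors by $\epsilon_n$, $\epsilon_n$ and $d\epsilon_n\mu(S)/\lambda$, respectively.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} Aaron, C., Cholaquidis, A., Fraiman, R. (2017). A generalization of the maximal-spacings in several dimensions and a convexity test. \emph{Extremes} 20, 605--634.

\bibitem{APR} Arias-Castro, E., Pateiro-L\'opez, B., Rodr\'iguez-Casal, A. (2019). Minimax estimation of the volume of a set under the rolling ball condition. \emph{J. Amer. Statist. Assoc.} 114, 1162--1173.

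\bibitem{BCP} Berrendero, J.R., Cuevas, A., Pateiro-L\'opez, B. (2012). A multivariate uniformity test for the case of unknown support. \emph{Stat. Comput.} 22, 259--271.

\bibitem{CFP} Cuevas, A., Fraiman, R., Pateiro-L\'opez, B. (2012). On statistical properties of sets fulfilling rolling-type conditions. \emph{Adv. in Appl. Probab.} 44, 311--329.

\bibitem{DeW} Devroye, L., Wise, G.L. (1980). Detection of abnormal behavior via nonparametric estimation of the support. \emph{SIAM J. Appl. Math.} 38, 480--488.

\bibitem{DuW} D\"umbgen, L., Walther, G. (1996). Rates of convergence for random approximations of convex sets. \emph{Adv. in Appl. Probab.} 28, 384--393.

\bibitem{HW} Haussler, D., Welzl, E. (1987). $\epsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 127--151.

\bibitem{J} Janson, S. (1987). Maximal spacings in several dimensions. \emph{Ann. Probab.} 15, 274--280.

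\bibitem{K} Kneser, M. (1951). \"Uber den Rand von Parallelk\"orpern. \emph{Math. Nachr.} 5, 241--251.

\bibitem{PR} Pateiro-L\'opez, B., Rodr\'iguez-Casal, A. (2013). Recovering the shape of a point cloud in the plane. \emph{TEST} 22, 19--45.

\bibitem{P} Perkal, J. (1956). Sur les ensembles $\epsilon$-convexes. \emph{Colloq. Math.} 4, 1--10.

\bibitem{Rob} Robbins, H.E. (1944). On the measure of a random set. \emph{Ann. Math. Statist.} 15, 70--74.

\bibitem{RC} Rodr\'iguez-Casal, A. (2007). Set estimation under convexity type assumptions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43, 763--774.

\bibitem{RS16} Rodr\'iguez-Casal, A., Saavedra-Nieves, P. (2016). A fully data-driven method for estimating the shape of a point cloud. \emph{ESAIM Probab. Stat.} 20, 332--348. arXiv:1404.7397.

\bibitem{RS19} Rodr\'iguez-Casal, A., Saavedra-Nieves, P. (2019). Extent of occurrence reconstruction using a new data-driven support estimator. arXiv:1907.08627.

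\bibitem{W97} Walther, G. (1997). Granulometric smoothing. \emph{Ann. Statist.} 25, 2273--2299.

\bibitem{W99} Walther, G. (1999). On a generalization of Blaschke's rolling theorem and the smoothing of surfaces. \emph{Math. Methods Appl. Sci.} 22, 301--316.

\end{thebibliography}

\end{document}
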